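\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oish}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}

\title{Lightweight Near-Additive Spanners by Pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A near-additive spanner of a weighted graph is a subgraph that preserves the distance between every two vertices $x,y$ up to a factor of $1+\eps$ and an additive term $\beta\cdot W(x,y)$, where $W(x,y)$ is the largest edge weight on a shortest $x$-$y$ path. Gitlitz, Neiman and Spence proved that every $n$-vertex graph has such a spanner with $\beta=O(k/\eps)^k$, size $O(kn^{1+3/k})$ and lightness $\Oish(n^{1/k}/\eps)$.

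We give a short, self-contained proof of their theorem. Our spanner consists of a minimum spanning tree and those paths of the Thorup--Zwick spanner that pass a single length test. The proof also improves $\beta$ to $O(1/\eps)^{k-1}$ and the size to $O(kn^{1+1/k})$.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a connected undirected graph with $n$ vertices and nonnegative edge weights. For $x,y\in V$, let $W(x,y)$ be the largest edge weight on a shortest $x$-$y$ path; if there are several such paths, any of them may be used. A spanning subgraph $H$ is an \emph{$(\alpha,\beta\cdot W(\cdot,\cdot))$-spanner} of $G$ if
\[
d_H(x,y)\le \alpha\cdot d_G(x,y)+\beta\cdot W(x,y)\qquad\text{for all }x,y\in V.
\]
It is \emph{near-additive} if $\alpha=1+\eps$. The \emph{size} of $H$ is its number of edges, and its \emph{lightness} is its weight divided by the weight of a minimum spanning tree (MST) of $G$.

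For $\beta=0$, the greedy algorithm gives stretch $2k-1$ with size $O(n^{1+1/k})$~\cite{ADDJS93}, and an extra factor of $1+\eps$ in the stretch allows lightness $O_\eps(kn^{1/k})$~\cite{CDNS92}, and even $O_\eps(n^{1/k})$~\cite{CW16}. Sparse near-additive spanners were constructed for unweighted graphs by Elkin and Peleg~\cite{EP04} and by Thorup and Zwick~\cite{TZ06}. Elkin, Gitlitz and Neiman~\cite{EGN22} extended them to weighted graphs with the local error term $W(\cdot,\cdot)$. The first construction that also controls the lightness is due to Gitlitz, Neiman and Spence.

\begin{theorem}[\cite{GNS24}]\label{thm:gns}
For every $0<\eps<1$ and integer $k\ge1$, every weighted graph has a $\left(1+\eps,O(\frac k\eps)^k\cdot W(\cdot,\cdot)\right)$-spanner with size $O(kn^{1+3/k})$ and lightness $\Oish(\frac{n^{1/k}}{\eps})$.\footnote{$\Oish$ suppresses factors polylogarithmic in $n$, and $O_\eps$ suppresses factors depending only on $\eps$.}
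\end{theorem}

\subsection{Our Results}

We give a simpler proof of Theorem~\ref{thm:gns}. It relies on no earlier result about spanners, and it yields the following stronger statement.

\begin{theorem}\label{thm:main}
For every $0<\eps<1$ and integer $k\ge1$, every weighted graph has a $\left(1+\eps,6(\frac{17}{\eps})^{k-1}\cdot W(\cdot,\cdot)\right)$-spanner with size $O(kn^{1+1/k})$ and lightness $O(\frac{n^{1/k}\log^2 n}{\eps})$.
\end{theorem}

The construction is randomized, takes polynomial time, and succeeds with constant probability. We do not address the question, raised in~\cite{GNS24}, of whether this lightness is possible with $\beta=(\frac{\log k}{\eps})^{O(\log k)}$.

\subsection{Technical Overview}

The Thorup--Zwick spanner~\cite{TZ05} joins each vertex by shortest paths to a set of about $kn^{1/k}$ vertices, called its bunch. It is sparse, but it can be heavy. The idea of~\cite{GNS24}, which we keep, is to combine bunches with nets: an $r$-net has $O(1+w(\mathrm{MST})/r)$ points, so each net point can afford about $n^{1/k}$ paths of length $r/\eps$.

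The proof in~\cite{GNS24}, which is the only earlier one we know, builds a hierarchy of nets with paths between its levels. It then shrinks the bunches, redirects each bunch path to a net point, and adds shallow-light trees. The stretch analysis must follow all these changes, and it treats near and far pairs separately. The lightness analysis must bound the number of paths arriving at a net point, and the size analysis must count intersecting pairs of paths.

We leave the bunches of~\cite{TZ05} as they are, and only discard paths. Each vertex $u$ gets a radius $\rho(u)$, which is the scale up to which it serves as a net point, and it keeps its bunch paths of length $O(\rho(u)/\eps)$. Two choices make this enough.
\begin{itemize}
\item The radii are measured \emph{in the MST}, and the MST is part of the spanner. Every vertex can therefore reach a net point at every scale, without any further edges.
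\item Every vertex has a bunch \emph{at every level}, as in~\cite{TZ05}, whereas in~\cite{GNS24} it has one only at its own level. Long paths can therefore start at net points, and none needs to be redirected.
\end{itemize}
The lightness is now a harmonic sum, and the size bound is that of the unpruned spanner. For the stretch, we show that each vertex $x$ has a scale $r$ at which all net points within distance about $r/\eps$ of $x$ keep a path to one common vertex close to $x$. Through this vertex we can advance about $r/\eps$ from $x$ with error $O(r)$, and then repeat.

\subsection{Related Work}

The individual tools are known; our contribution is the pruning rule and the observation that it preserves near-additive stretch. Lemmas~\ref{lem:bunch} and~\ref{lem:size} reproduce arguments of Thorup and Zwick~\cite{TZ05}. Advancing along a shortest path in steps that depend on the level comes from their analysis for unweighted graphs~\cite{TZ06}, and a weighted version appears in~\cite{EGN22}. Choosing representatives along the MST is a technique of Chandra et al.~\cite{CDNS92} and of Elkin and Solomon~\cite{ES12} for light multiplicative spanners. Farthest-first orderings and harmonic bounds on insertion distances are classical~\cite{RSL77,G85,IW91}. Lists of neighbors within a multiple of the insertion distance were used for doubling metrics in~\cite{HM06}.

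Light spanners with $\alpha=1$ were studied by Ahmed et al.~\cite{ABHKS21}, who obtained $\beta=4+\eps$ with lightness $O_\eps(n^{2/3})$.

\section{Preliminaries}

Assume $n\ge2$, fix an MST $T$ of $G$, and write $d$ for $d_G$. Thus $d(u,v)\le d_T(u,v)\le w(T)$ for all $u,v\in V$. The distance from a vertex to a set is the distance to its nearest member, and is $\infty$ if the set is empty. For each $h\in V$, fix a shortest-path tree $S_h$ of $G$ rooted at $h$, and let $P_{u,h}$ be the path from $u$ to $h$ in $S_h$.

\begin{definition}[Farthest-first ordering]\label{def:order}
Order the vertices as $v_1,\dots,v_n$, where $v_1$ is arbitrary and each later $v_t$ is a remaining vertex that is farthest in $T$ from $\{v_1,\dots,v_{t-1}\}$. The \emph{radius} of $v_t$ is
\[
\rho(v_t)=d_T(v_t,\{v_1,\dots,v_{t-1}\})=\max_{z\in V}d_T(z,\{v_1,\dots,v_{t-1}\}).
\]
In particular, $\infty=\rho(v_1)\ge\rho(v_2)\ge\dots\ge\rho(v_n)$.
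\end{definition}

The next lemma says that vertices of large radius are always nearby, and that there are few of them.

\begin{lemma}\label{lem:radius}
The radii have the following properties.
\begin{enumerate}
\item[(a)] For every $z\in V$ and real $r\ge0$, some $u\in V$ satisfies $d_T(z,u)\le r<\rho(u)$.
\item[(b)] For every $t\ge2$, $\rho(v_t)\le 2w(T)/t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $u=v_t$ be the first vertex in the ordering with $d_T(z,u)\le r$; it exists since $z$ itself qualifies. Then $\rho(u)\ge d_T(z,\{v_1,\dots,v_{t-1}\})>r$.

(b) For $a<b\le t$ we have $d_T(v_a,v_b)\ge\rho(v_b)\ge\rho(v_t)$. Take a closed walk in $T$ that traverses every edge twice, and cut it at one visit to each of $v_1,\dots,v_t$. Each of the $t$ pieces has length at least $\rho(v_t)$, and their total length is $2w(T)$.
\end{proof}

\section{A lightweight \texorpdfstring{$(1+\eps,O(\frac1\eps)^{k-1})$}{(1+eps, O(1/eps)\^{}(k-1))} near-additive spanner}

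We build the spanner in two phases, and then bound its stretch, lightness and size. Throughout, let
\[
\ell=1+\frac6\eps\qquad\text{and}\qquad\Delta=2\ell+3\le\frac{17}{\eps}.
\]

\subsubsection*{First phase: Bunches}

Let $A_0=V$ and $A_k=\emptyset$. For $1\le i\le k-1$, form $A_i$ by keeping each vertex of $A_{i-1}$ independently with probability $p=n^{-1/k}$. The \emph{bunch} of a vertex $u\in V$ is
\[
B(u)=\bigcup_{i=0}^{k-1}B_i(u),\qquad\text{where}\quad B_i(u)=\{h\in A_i: d(u,h)<d(u,A_{i+1})\}.
\]

\subsubsection*{Second phase: Pruning}

The spanner consists of the MST and the bunch paths that are short relative to the radius of their starting vertex:
\[
H=T\ \cup\ \bigcup\big\{P_{u,h}\ :\ u\in V,\ h\in B(u),\ d(u,h)\le\Delta\cdot\rho(u)\big\}.
\]
We say that $u$ \emph{keeps} the paths $P_{u,h}$ that appear in this union.

\subsection{Stretch of the spanner}

Both lemmas of this subsection hold for every outcome of the sampling. The first provides one step of a route in $H$, and the second chains the steps together.

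\begin{lemma}\label{lem:step}
For every $x\in V$ and $W\ge0$, there is $r\in[W,\Delta^{k-1}W]$ such that every vertex $z$ with $d(x,z)\le\ell r$ satisfies $d_H(x,z)\le d(x,z)+6r$.
\end{lemma}
\begin{proof}
Let $i$ be the largest index with $d(x,A_i)\le\Delta^iW$. It exists since $x\in A_0$, and $i\le k-1$ since $A_k=\emptyset$. Put $r=\Delta^iW$, and let $h$ be a vertex of $A_i$ nearest to $x$. Then
\[
d(x,h)\le r\qquad\text{and}\qquad d(x,A_{i+1})>\Delta r.
\]

Suppose that $d(x,z)\le\ell r$. By Lemma~\ref{lem:radius}(a) there is a vertex $u$ with $d_T(z,u)\le r<\rho(u)$. As $d(x,u)\le(\ell+1)r$, the triangle inequality gives
\[
d(u,h)\le(\ell+2)r=\Delta r-(\ell+1)r<d(u,A_{i+1}).
\]
Hence $h\in B(u)$, and also $d(u,h)\le\Delta r\le\Delta\rho(u)$. So $u$ keeps $P_{u,h}$, and since $T\subseteq H$,
\[
d_H(z,h)\le d_T(z,u)+d(u,h)\le d(z,h)+2r\le d(x,z)+3r.
\]
The vertex $h$ does not depend on $z$, so the case $z=x$ gives $d_H(x,h)\le3r$. Adding the last two bounds proves the lemma.
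\end{proof}

\begin{lemma}\label{lem:stretch}
Let $W\ge0$, and let $P$ be a shortest $x$-$y$ path in $G$ whose edges have weight at most $W$. Then $d_H(x,y)\le(1+\eps)d(x,y)+6\Delta^{k-1}W$.
\end{lemma}
\begin{proof}
We fix $W$ and use induction on the number of edges of $P$. Take $r$ from Lemma~\ref{lem:step} for $x$ and $W$. If $d(x,y)\le\ell r$, which includes the case that $P$ has no edges, then that lemma with $z=y$ gives the claim.

Otherwise, let $z$ be the last vertex of $P$ with $d(x,z)\le\ell r$. The next vertex of $P$ is at distance more than $\ell r$ from $x$, so
\[
d(x,z)>\ell r-W\ge(\ell-1)r=6r/\eps.
\]
Thus $z\ne x$, and Lemma~\ref{lem:step} gives $d_H(x,z)\le d(x,z)+6r\le(1+\eps)d(x,z)$. By induction, $d_H(z,y)\le(1+\eps)d(z,y)+6\Delta^{k-1}W$. The claim follows because $d(x,z)+d(z,y)=d(x,y)$.
\end{proof}

\subsection{Lightness of the spanner}

We first recall why bunches are small.

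\begin{lemma}[\cite{TZ05}]\label{lem:bunch}
For every $u\in V$, $\E|B(u)|\le kn^{1/k}$.
\end{lemma}
\begin{proof}
For $i\le k-2$, condition on $A_i$ and list its vertices by nondecreasing distance from $u$. The $j$th of them can lie in $B_i(u)$ only if none of the first $j$ lies in $A_{i+1}$. Hence $\E|B_i(u)|\le\sum_{j\ge1}(1-p)^j\le1/p=n^{1/k}$. For the last level, $\E|B_{k-1}(u)|=\E|A_{k-1}|=np^{k-1}=n^{1/k}$.
\end{proof}

\begin{lemma}\label{lem:light}
$\E[w(H)]=O(\frac{kn^{1/k}\log n}{\eps})\cdot w(T)$.
\end{lemma}
\begin{proof}
Every path kept by $v_t$ has weight at most $2\Delta w(T)/t$. For $t\ge2$ this follows from Lemma~\ref{lem:radius}(b), and for $t=1$ it holds because no distance exceeds $w(T)$. The ordering does not depend on the sampling, so Lemma~\ref{lem:bunch} gives
\[
\E[w(H)]\le w(T)+\sum_{t=1}^n\E|B(v_t)|\cdot\frac{2\Delta w(T)}{t}
\le\left(1+2\Delta kn^{1/k}(1+\ln n)\right)w(T).\qedhere
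\]
\end{proof}

\subsection{Size of the spanner}

The size bound holds even without pruning.

\begin{lemma}[\cite{TZ05}]\label{lem:size}
$\E|E(H)|\le n+kn^{1+1/k}$.
\end{lemma}
\begin{proof}
If $h\in B_i(u)$ and $z$ lies on $P_{u,h}$, then $h\in B_i(z)$, because
\[
d(z,h)=d(u,h)-d(u,z)<d(u,A_{i+1})-d(u,z)\le d(z,A_{i+1}).
\]
So every edge of a kept path joins some vertex $z$ to its parent in $S_h$, for some $h\in B(z)$. The pair $(z,h)$ determines this edge. Therefore $|E(H)|\le n-1+\sum_{z\in V}|B(z)|$, and Lemma~\ref{lem:bunch} completes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:gns} and~\ref{thm:main}}

We may assume $k\le k_0:=\lceil\log_2n\rceil$. Indeed, $n^{1/k_0}\le2$, so the bounds of Theorem~\ref{thm:main} for $k_0$ imply those for every larger $k$.

By Lemma~\ref{lem:stretch} with $W=W(x,y)$, the graph $H$ is always a $(1+\eps,6\Delta^{k-1}\cdot W(\cdot,\cdot))$-spanner, and $\Delta\le17/\eps$. By Markov's inequality, each of $w(H)$ and $|E(H)|$ exceeds three times its expectation with probability at most $1/3$. So by Lemmas~\ref{lem:light} and~\ref{lem:size}, with probability at least $1/3$ the spanner has both size $O(kn^{1+1/k})$ and lightness $O(\frac{kn^{1/k}\log n}{\eps})=O(\frac{n^{1/k}\log^2n}{\eps})$. This proves Theorem~\ref{thm:main}. Theorem~\ref{thm:gns} follows, since $6(17/\eps)^{k-1}\le(17k/\eps)^k$ and $n^{1+1/k}\le n^{1+3/k}$.\qed

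\end{document}
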